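\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Hb}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\dd}{\,d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{Sharp Michael--Simon inequalities for CR submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

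\begin{document}
\maketitle

\begin{abstract}
We prove that the Folland--Stein inequality holds with the sharp constant of Jerison and Lee on every CR submanifold of the Heisenberg group, in any codimension, once one quarter of the squared mean curvature is added as a potential. The same holds in the sphere and in anti-de Sitter space with an explicit curvature term, and we determine all extremals. In an arbitrary compact strictly pseudoconvex manifold the inequality keeps the sharp constant, with an $L^2$ term that depends only on the ambient space. In codimension zero this gives the CR counterpart of the Hebey--Vaugon theorem on Aubin's best constant problem.

\medskip
\emph{AMS Classification 2020:} Primary 46E35; Secondary 32V20, 32V30, 53C17.
\end{abstract}

\tableofcontents

\section{Introduction}

The Sobolev inequality of Folland and Stein \cite{FS74} underlies much of the nonlinear analysis on CR manifolds. Jerison and Lee \cite{JL88} found its best constant on the Heisenberg group, and this number is the compactness threshold in the CR Yamabe problem \cite{JL87}. In Riemannian geometry, two theorems show that the best $L^2$ Sobolev constant survives away from the flat model. Hebey and Vaugon \cite{HV95,HV96} proved Aubin's conjecture \cite{Au76} that it is valid on every compact manifold after the addition of an $L^2$ term. Case and Mengesha \cite{CM26} recently proved that it is valid on every Euclidean submanifold after the addition of a mean curvature term, which gives a sharp $L^2$ form of the inequality of Michael and Simon \cite{MS73}. This paper proves the CR counterparts of both theorems.

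Fix integers $1\le n\le N$, and put
$$
q=2+\frac2n,\qquad
S_n=n^2|\Sp^{2n+1}|^{1/(n+1)}=\pi n^2\left(\frac2{n!}\right)^{1/(n+1)}.
$$
The ambient space $(M^{2N+1},\Theta,J)$ is a smooth strictly pseudoconvex CR manifold with contact form $\Theta$, Reeb field $T^M$, and Levi metric $g=\frac12d\Theta(\cdot,J\cdot)$ on the horizontal bundle $\ker\Theta$. A \emph{CR immersion} is a smooth immersion $\iota:\Sigma^{2n+1}\to M$ such that $\theta=\iota^*\Theta$ vanishes nowhere and $\cH=\ker\theta$ is $J$-invariant. The manifold $\Sigma$ has no boundary, but it need not be complete or connected. The form $\theta$ is a contact form, and $T$ denotes its Reeb field. Integrals and norms refer to
$$
d\mu=\frac{\theta\wedge(d\theta)^n}{2^nn!}.
$$
We write $\nabla$ and $\nabla^M$ for the horizontal gradients on $\Sigma$ and $M$, $\nabla^\perp=\nabla^M-\nabla$, and $\Delta=\dv_\mu\nabla$. The \emph{mean curvature} of the immersion is
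\begin{equation}\label{eq:H}
H=2nJ(T-T^M).
\end{equation}
Lemma~\ref{lem:chain} justifies the name. For $\kappa\in\R$ and real $u$, set
$$
Q_\kappa(u)=\int_\Sigma\left[|\nabla u|^2+\left(\frac{|H|^2}4+n^2\kappa\right)u^2\right]d\mu .
$$

\paragraph{The model spaces.}
Give $\C^{N+2}$ the Hermitian form $\ip ZW=-Z_0\overline W_0+\sum_{j\ge1}Z_j\overline W_j$, and choose $P\ne0$ with $\ip PP=-\kappa$. The model space of parameter $\kappa$ is
$$
M_\kappa=\{Z:\ip ZZ=0,\ \ip ZP=1\},\qquad \Theta=\Im\ip{dZ}Z,
$$
with $J$ given by multiplication by $i$. Thus $M_1$ is the unit sphere $\Sp^{2N+1}$, and $M_{-1}$ is anti-de Sitter space, a circle bundle over complex hyperbolic space. The space $M_0$ is the Heisenberg group $\Hb^N=\C^N\times\R$, through
\begin{equation}\label{eq:heis}
Z=\bigl(w+\tfrac12,\,z,\,w-\tfrac12\bigr),\qquad w=\tfrac12|z|^2-it,\qquad
\Theta=\Theta_0:=dt+\Im\sum_j\bar z_j\,dz_j .
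\end{equation}
In this normalization the theorem of \cite{JL88} states that $S_n$ is the largest constant for which
\begin{equation}\label{eq:JL}
\int_{\Hb^n}|\nabla u|^2\dd\mu\ge S_n\|u\|_q^2,\qquad u\in C_c^\infty(\Hb^n).
\end{equation}

The null lines of a subspace $V\subset\C^{N+2}$ of signature $(n+1,1)$ form a CR sphere $\Sp_V$ of dimension $2n+1$. A closed subset of it has \emph{capacity zero} if the constant $1$ is a limit, in the norm $\|\chi\|_2+\|\nabla\chi\|_2$, of smooth functions vanishing near that subset. This does not depend on the contact form chosen on $\Sp_V$.

\begin{theorem}\label{thm:model}
For every CR immersion $\iota:\Sigma^{2n+1}\to M_\kappa$ and every $u\in C_c^\infty(\Sigma)$,
\begin{equation}\label{eq:main}
Q_\kappa(u)\ge S_n\|u\|_q^2 .
\end{equation}
The constant is optimal on each $\Sigma$. A nonzero $u$ in the completion of $C_c^\infty(\Sigma)$ under $Q_\kappa^{1/2}$ gives equality if and only if there are a component $\Sigma_1$, a subspace $V$ of signature $(n+1,1)$, and $A\in V$ with $\ip AA=-1$, such that
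\begin{enumerate}
\item[(i)] $\iota$ embeds $\Sigma_1$ in $M_\kappa\cap V$, and the lines of $\Sp_V$ that miss $\iota(\Sigma_1)$ form a set of capacity zero;
\item[(ii)] $u$ is a constant multiple of $|\ip\iota A|^{-n}$ on $\Sigma_1$, and vanishes elsewhere.
\end{enumerate}
\end{theorem}

For example, let $\Sigma$ be the transverse intersection of the unit sphere with a complex submanifold of $\C^{N+1}$ of dimension $n+1$. Let $\tau$ be the length of the component of the position vector tangent to the complex submanifold, and let $d\sigma$ be the Riemannian measure of $\Sigma$. The Reeb field $T$ has Euclidean length $1/\tau$, and \eqref{eq:main} becomes
$$
\int_\Sigma\left(\tau|\nabla u|^2+\frac{n^2}\tau u^2\right)d\sigma
\ge S_n\left(\int_\Sigma\tau|u|^q\dd\sigma\right)^{2/q}.
$$
Nothing in this inequality depends on the codimension or on the curvature of the complex submanifold.

The same potential occurs in the upper bounds of Li, Lin and Son \cite{LLS18} for the first positive eigenvalue of the Kohn Laplacian. Son \cite{So21} interprets it as a squared mean curvature and relates it to the Webster curvature by a Gauss equation. We know of no earlier Sobolev inequality, sharp or not, whose constant is uniform over CR submanifolds.

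\paragraph{General ambient manifolds.}
Hoffman and Spruck \cite{HS74} extended the Michael--Simon inequality to curved ambient spaces. Our second theorem makes such an extension in CR geometry without losing the sharp constant.

\begin{theorem}\label{thm:general}
Let $K$ be a compact subset of a strictly pseudoconvex manifold $(M,\Theta,J)$. There is $\kappa=\kappa(M,K)$ such that \eqref{eq:main} holds for every CR immersion $\iota:\Sigma^{2n+1}\to M$ and every $u\in C_c^\infty(\Sigma)$ supported in $\iota^{-1}(K)$.

In particular, on every compact strictly pseudoconvex manifold $(M^{2n+1},\Theta,J)$ there is $B<\infty$ such that
\begin{equation}\label{eq:HV}
S_n\|u\|_q^2\le\|\nabla u\|_2^2+B\|u\|_2^2,\qquad u\in C^\infty(M).
\end{equation}
\end{theorem}

Localization gives \eqref{eq:HV} with $S_n-\eps$ in place of $S_n$ and with $B$ depending on $\eps$; compare \cite{JL87}. The theorem removes $\eps$, and we have not seen this done before on general CR manifolds. Inequality \eqref{eq:HV} does not follow from Theorem~\ref{thm:model} by embedding, because most strictly pseudoconvex hypersurfaces admit no CR embedding into a sphere of any finite dimension \cite{Fo86}.

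\paragraph{Degenerate hypersurfaces.}
Since the constant in Theorem~\ref{thm:model} is independent of the immersion, the inequality passes to limits in which the Levi form degenerates or the codimension tends to infinity. Corollary~\ref{cor:squares} gives a sharp inequality on every rigid hypersurface defined by a sum of squares of holomorphic functions, with no finite type assumption. Corollary~\ref{cor:willmore} is a Willmore inequality for closed CR submanifolds. We do not determine the best $B$ in \eqref{eq:HV}, and we treat only the $L^2$ norm of the gradient.

\paragraph{Proofs and organization.}
The variational scheme is due to Frank and Lieb \cite{FL12}, who reproved \eqref{eq:JL} by centering a minimizer as Hersch did \cite{He70} and testing its second variation with the coordinates of the sphere. It was carried to Riemannian submanifolds of conformally flat spaces in \cite{CM26}, and to hypersurfaces of Cartan--Hadamard manifolds in \cite{OAI26}, where conformal maps are replaced by comparison maps with a moving center. Chen and Ma \cite[Section~3]{ChM26} extend that argument to higher codimension by completing the square of the whole normal vector, and we use the same device.

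Three further points enter here. First, the horizontal tangent spaces of $\Sigma$ are complex, so only the Hermitian part of an ambient Hessian contributes to $\Delta$. For the modulus of a CR function this part is known exactly. Second, in the normal coordinates of \cite{JL89} the errors in the resulting identities are bounded uniformly in the center and the scale. They can therefore be absorbed in $\kappa$, and no blow-up analysis is needed. Third, in the equality case the centered submanifold is tangent to the Hopf fibers, and a recursion for its moments identifies it even when it is incomplete.

Section~\ref{sec:identities} contains the differential identities and Section~\ref{sec:variation} the variational argument. Theorem~\ref{thm:model} is proved in Sections~\ref{sec:models} and~\ref{sec:equality}, and Theorem~\ref{thm:general} in Section~\ref{sec:general}. Section~\ref{sec:consequences} treats the coefficient of $|H|^2$ and the two corollaries.

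\section{Horizontal identities}\label{sec:identities}

We omit $\iota$ from compositions. The vector $T-T^M$ is horizontal, and $d\Theta(T-T^M,X)=0$ for $X\in\cH$. Since $d\Theta(X,Y)=2g(JX,Y)$ for horizontal vectors, $H$ is orthogonal to $\cH$.

For a smooth function $\phi$ on an open subset of $M$, define a one-form by $\beta_\phi(T^M)=0$ and $\beta_\phi(X)=-d\phi(JX)$ for horizontal $X$. Put
$$
\cL\phi(X)=d\beta_\phi(X,JX),\qquad X\in\ker\Theta .
$$
Suppose $f$ is a CR function, that is, $df(JX)=i\,df(X)$ for horizontal $X$. Then $\beta_f=-i\,df+i(T^Mf)\Theta$, and so
\begin{equation}\label{eq:LCR}
\cL f(X)=2i\,(T^Mf)\,|X|^2 .
\end{equation}

\begin{lemma}\label{lem:chain}
Let $e_1,Je_1,\ldots,e_n,Je_n$ be an orthonormal basis of $\cH$. Then
\begin{equation}\label{eq:chain}
\Delta\phi=\sum_{j=1}^n\cL\phi(e_j)+d\phi(H),\qquad
\dv_\mu(J\nabla\phi)=2n\,T\phi .
\end{equation}
\end{lemma}
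\begin{proof}
Let $Y$ be a section of $\cH$, and let $\beta$ be a one-form on $\Sigma$ that equals $g(JY,\cdot)$ on $\cH$. The contraction of $\theta\wedge(d\theta)^n$ with $Y$ is $-2n\,\theta\wedge\beta\wedge(d\theta)^{n-1}$. Its exterior derivative is
$$
2n\,\theta\wedge d\beta\wedge(d\theta)^{n-1}-2n\,\beta\wedge(d\theta)^n .
$$
As $d\theta(e_j,Je_j)=2$, this gives
$$
\dv_\mu Y=\sum_jd\beta(e_j,Je_j)-2n\,\beta(T).
$$
For $Y=\nabla\phi$ take $\beta=\iota^*\beta_\phi$, and note that $-2n\beta_\phi(T)=-2n\beta_\phi(T-T^M)=d\phi(H)$. For $Y=J\nabla\phi$ take $\beta=-d\phi$.
\end{proof}

Let $O\subset M$ be open. A \emph{comparison triple with constant $\kappa$} on $O$ consists of smooth real functions $\phi$ and $\Omega>0$ and a smooth map $F$ into the unit sphere of a Euclidean space, such that for every horizontal unit vector $X$,
\begin{equation}\label{eq:triple}
\cL\phi(X)+|\nabla^M\phi|^2\le\kappa-\Omega^2,\qquad |dF(X)|\le\Omega .
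\end{equation}
The second condition gives, on $\iota^{-1}(O)$,
\begin{equation}\label{eq:trace}
|\nabla F|^2\le2n\,\Omega^2 .
\end{equation}

\begin{lemma}\label{lem:ground}
Let $(\phi,\Omega,F)$ be such a triple and put $\psi=e^{n\phi}$. There is a smooth function $W$ on $\iota^{-1}(O)$ such that
\begin{equation}\label{eq:ground}
Q_\kappa(u)=\int\left(\psi^2\Bigl|\nabla\frac u\psi\Bigr|^2+Wu^2\right)d\mu,\qquad
W\ge n^2\Omega^2+\left|\tfrac12H-n\nabla^\perp\phi\right|^2,
\end{equation}
for all $u\in C_c^\infty(\iota^{-1}(O))$. The bound for $W$ is an equality if the first relation in \eqref{eq:triple} is one.
\end{lemma}
\begin{proof}
Integration by parts gives the identity with
\begin{equation}\label{eq:W}
W=\tfrac14|H|^2+n^2\kappa-\Delta\psi/\psi .
\end{equation}
We have $\Delta\psi/\psi=n\Delta\phi+n^2|\nabla^M\phi|^2-n^2|\nabla^\perp\phi|^2$. Since $H$ is orthogonal to $\cH$, Lemma~\ref{lem:chain} gives
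$$
W=n\sum_{j=1}^n\bigl(\kappa-\cL\phi(e_j)-|\nabla^M\phi|^2\bigr)
+\left|\tfrac12H-n\nabla^\perp\phi\right|^2 .
$$
Now apply \eqref{eq:triple}.
\end{proof}

For open $U\subset\iota^{-1}(O)$, let $\cD_\kappa(U)$ be the completion of $C_c^\infty(U)$ under $Q_\kappa^{1/2}$. Since $W>0$, formula \eqref{eq:ground} identifies it with a Hilbert space of functions on $\iota^{-1}(O)$ whose horizontal gradients are locally square integrable. The formula remains valid on this space, for every triple. By \eqref{eq:trace} and \eqref{eq:ground}, multiplication by a coordinate of $F$ is bounded on $\cD_\kappa(U)$. If $U$ is relatively compact in $\iota^{-1}(O)$, the norm is equivalent to $\|u\|_2+\|\nabla u\|_2$, and the embedding into $L^2$ is compact; see \cite{FS74} and \cite[Section~5]{JL87}.

\section{The variational argument}\label{sec:variation}

We begin with the standard localization of \eqref{eq:JL}.

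\begin{lemma}\label{lem:local}
For every relatively compact $U\subset\Sigma$, $\kappa\in\R$ and $\eps>0$, there is $C$ such that
\begin{equation}\label{eq:local}
(S_n-\eps)\|u\|_q^2\le Q_\kappa(u)+C\|u\|_2^2,\qquad u\in C_c^\infty(U).
\end{equation}
On every nonempty open subset of $\Sigma$, the infimum of $Q_\kappa(u)/\|u\|_q^2$ over test functions is at most $S_n$.
\end{lemma}
\begin{proof}
By Darboux's theorem, each point of $\Sigma$ is the origin of coordinates $(z,t)$ in which $\theta=\Theta_0$. A linear symplectic change of $z$ preserves $\Theta_0$ and makes $J$ standard at the origin. In these coordinates $\cH$ and $\mu$ are exactly those of $\Hb^n$, and the ratio of the two horizontal metrics tends to one at the origin. Hence \eqref{eq:JL} holds with constant $S_n-\eps$ in a small chart.

Choose finitely many functions $\chi_j$, supported in such charts, with $\sum\chi_j^2=1$ on $U$. Then
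\begin{equation}\label{eq:IMS}
\|u\|_q^2\le\sum_j\|\chi_ju\|_q^2,\qquad
\sum_j|\nabla(\chi_ju)|^2=|\nabla u|^2+u^2\sum_j|\nabla\chi_j|^2,
\end{equation}
where the first relation is the triangle inequality in $L^{q/2}$. This proves \eqref{eq:local}. For the last assertion, test with $v(z/s,t/s^2)$, where $v$ is almost extremal in \eqref{eq:JL}, and let $s\to0$. The potential contributes $O(s^2)$ to the quotient.
\end{proof}

The next lemma is a finite form of the second variation inequality. We average over Gaussian perturbations so that the constant does not depend on the number of coordinates.

\begin{lemma}\label{lem:average}
Let $(\phi,\Omega,F)$ be a comparison triple with constant $\kappa$ on $O$, and let $U\subset\iota^{-1}(O)$ be open. Suppose that $Q_\kappa(v)\ge\Lambda\|v\|_q^2$ on $\cD_\kappa(U)$, with $\Lambda>0$. Let $u\in\cD_\kappa(U)$ satisfy
$$
\|u\|_q=1,\qquad \int F|u|^q\dd\mu=0,\qquad \delta:=Q_\kappa(u)-\Lambda\le1 .
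$$
Then, with $C_n$ depending only on $n$,
\begin{equation}\label{eq:average}
Q_\kappa(u)\le n^2\int\Omega^2u^2\dd\mu+C_n(1+\Lambda)\sqrt\delta .
\end{equation}
\end{lemma}
\begin{proof}
Let $\xi$ be a standard Gaussian vector, let $0<\eps\le1$, and put $h=\eps\,\xi\cdot F$. Since $|F|=1$, at each point $h$ is a centered Gaussian variable of variance $\eps^2$, and
$$
\E\nabla h=\E(h\nabla h)=0,\qquad \E|\nabla h|^2=\eps^2|\nabla F|^2 .
$$
With \eqref{eq:trace} this gives
\begin{equation}\label{eq:meanQ}
\E\,Q_\kappa((1+h)u)\le(1+\eps^2)Q_\kappa(u)+2n\eps^2\int\Omega^2u^2\dd\mu,
\end{equation}
first for test functions and then, by continuity, on $\cD_\kappa(U)$.

Put $d\pi=|u|^qd\mu$ and $Y=\int|1+h|^q\dd\pi$. As $2<q\le4$, the function $|1+s|^q$ differs from its cubic Taylor polynomial at zero by at most $Cs^4$ on all of $\R$. Thus
$$
\E Y\ge1+\tfrac12q(q-1)\eps^2-C\eps^4 .
$$
The centering gives $\int h\dd\pi=0$ for every $\xi$. Hence $0\le Y-1\le C\int(h^2+h^4)\dd\pi$, and $\E(Y-1)^2\le C\eps^4$. Since $Y^{2/q}\ge1+\frac2q(Y-1)-(Y-1)^2$ for $Y\ge1$,
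\begin{equation}\label{eq:meannorm}
\E\|(1+h)u\|_q^2\ge1+(q-1)\eps^2-C\eps^4 .
\end{equation}
These constants depend only on $q$. Apply the assumed inequality to $(1+h)u$, take expectations, and use \eqref{eq:meanQ}, \eqref{eq:meannorm} and $q-2=2/n$. The result is
$$
\frac2n\,\eps^2\left(Q_\kappa(u)-n^2\int\Omega^2u^2\dd\mu\right)\le4\delta+C\Lambda\eps^4 .
$$
Take $\eps=\delta^{1/4}$ if $\delta>0$, and let $\eps\to0$ if $\delta=0$.
\end{proof}

Call an open set $O\subset M$ \emph{$\kappa$-admissible} if, for every Borel probability measure $\pi$ on $O$ without atoms, there is a comparison triple with constant $\kappa$ on $O$ such that $\int F\dd\pi=0$. The fibers of an immersion are countable, so $\iota_*(|u|^q\mu)$ never has atoms.

\begin{proposition}\label{prop:criterion}
If $O$ is $\kappa$-admissible, then \eqref{eq:main} holds for all $u\in C_c^\infty(\iota^{-1}(O))$.
\end{proposition}
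\begin{proof}
Fix $\kappa'>\kappa$ and a nonempty open set $U$ that is relatively compact in $\iota^{-1}(O)$. A triple with constant $\kappa$ is also one with constant $\kappa'$. Let
$$
\Lambda=\inf\{Q_{\kappa'}(u):u\in\cD_{\kappa'}(U),\ \|u\|_q=1\}.
$$
It is positive by \eqref{eq:ground} and \eqref{eq:local}. Suppose that $\Lambda<S_n$.

We first show that the infimum is attained. A minimizing sequence has a subsequence $u_k$ that converges to some $u$ weakly, in $L^2$, and almost everywhere. Put $v_k=u_k-u$ and $a=1-\|u\|_q^q$. The Brezis--Lieb lemma \cite{BL83} gives $\|v_k\|_q^q\to a$. By \eqref{eq:local}, applied to $v_k$,
$$
\Lambda=Q_{\kappa'}(u)+\lim_kQ_{\kappa'}(v_k)
\ge\Lambda(1-a)^{2/q}+S_na^{2/q}\ge\Lambda+(S_n-\Lambda)a^{2/q}.
$$
So $a=0$, and $u$ is a minimizer.

Choose a triple with constant $\kappa$ that centers $\iota_*(|u|^q\mu)$. Lemma~\ref{lem:average}, used with $\kappa'$ and $\delta=0$, gives $Q_{\kappa'}(u)\le n^2\int\Omega^2u^2\dd\mu$. Lemma~\ref{lem:ground} gives
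$$
Q_{\kappa'}(u)\ge n^2\int\Omega^2u^2\dd\mu+n^2(\kappa'-\kappa)\|u\|_2^2 .
$$
This is a contradiction. Hence $\Lambda\ge S_n$, and it remains to let $\kappa'\downarrow\kappa$.
\end{proof}

\section{The model spaces}\label{sec:models}

At $Z\in M_\kappa$, the span of $Z$ and $P$ has signature $(1,1)$. Its orthogonal complement is the horizontal space, and $g=\Re\ip\cdot\cdot$ there. We have $d\Theta(X,Y)=2\Im\ip YX$. It follows that
$$
T^M=i\eta,\qquad \eta=P+\kappa Z,\qquad \ip\eta Z=1,\qquad \ip\eta\eta=\kappa .
$$
For $A\in\C^{N+2}$ with $\ip AA=-1$, the CR function $\ell=\ip ZA$ has no zeros on $M_\kappa$. Define
\begin{equation}\label{eq:modeltriple}
\Omega_A=\frac1{|\ell|},\qquad \phi_A=\log\Omega_A,\qquad F_A=\frac Z\ell+A .
\end{equation}
The formula for $F_A$ identifies the set of all null lines with the unit sphere $\Sp^{2N+1}$ of the positive definite space $A^\perp$. Thus $F_A$ is a CR diffeomorphism of $M_\kappa$ onto an open subset of that sphere. It pulls back the standard contact form to $\Omega_A^2\Theta$.

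\begin{lemma}\label{lem:model}
The triple \eqref{eq:modeltriple} satisfies both relations in \eqref{eq:triple} with equality. Moreover,
\begin{equation}\label{eq:hopf}
dF_A(T^M-J\nabla^M\phi_A)=i\,\Omega_A^2F_A .
\end{equation}
\end{lemma}
\begin{proof}
Let $A'$ be the orthogonal projection of $A$ onto the horizontal space, and let $X$ be a horizontal unit vector. Differentiation, and \eqref{eq:LCR} for a local branch of $\log\ell$, give
$$
\nabla^M\phi_A=-\frac{A'}{\bar\ell},\qquad
\cL\phi_A(X)=2\Re\frac{\ip\eta A}\ell .
$$
The vector $\nu=\eta-(A-A')/\bar\ell$ lies in the span of $Z$ and $P$ and is orthogonal to $Z$. It is therefore a multiple of $Z$, and
$$
0=\ip\nu\nu=\kappa-2\Re\frac{\ip\eta A}\ell-\frac{1+|A'|^2}{|\ell|^2}.
$$
This is the first relation. For every tangent vector $Y$,
\begin{equation}\label{eq:dF}
dF_A(Y)=\frac Y\ell-\frac{\ip YA}{\ell^2}Z .
\end{equation}
Since $Z$ is null and orthogonal to $X$, this gives $|dF_A(X)|=\Omega_A$. Finally,
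$$
T^M-J\nabla^M\phi_A=i\Bigl(\eta+\frac{A'}{\bar\ell}\Bigr)=\frac{iA}{\bar\ell}+i\nu .
$$
The right side of \eqref{eq:dF} vanishes on multiples of $Z$, and on $iA/\bar\ell$ it equals $iF_A/|\ell|^2$.
\end{proof}

The following centering lemma is known in the CR setting \cite{FL12}. We include a proof because our measures are singular.

\begin{lemma}\label{lem:center}
For every probability measure $\pi$ on $M_\kappa$ without atoms, there is $A$ with $\ip AA=-1$ and $\int F_A\dd\pi=0$.
\end{lemma}
\begin{proof}
Write $Z=Z_0(1,\zeta)$. The map $Z\mapsto\zeta\in\Sp^{2N+1}$ is injective. Up to a phase, each $A$ is $(1,a)/\sqrt{1-|a|^2}$ with $|a|<1$. Consider
$$
\Phi(a)=\int\log\frac{|\ip ZA|^2}{|Z_0|^2}\dd\pi
=\int\log\frac{|1-\zeta\cdot\bar a|^2}{1-|a|^2}\dd\pi .
$$
Every point $p$ of the sphere has a neighborhood of mass at most $1/4$. As $a\to p$, the quantity $|1-\zeta\cdot\bar a|$ is at least $1-|a|$ in this neighborhood and is bounded below by a positive constant outside it. Hence $\Phi(a)\ge-\frac12\log(1-|a|)-C\to\infty$. So $\Phi$ has a minimum. At the minimum, variation of $A$ in a direction $B\in A^\perp$ gives
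$$
0=\Re\int\frac{\ip ZB}\ell\dd\pi=\Re\int\ip{F_A}B\dd\pi ,
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}: the inequality]
By Lemmas~\ref{lem:model} and~\ref{lem:center}, the whole space $M_\kappa$ is $\kappa$-admissible. Proposition~\ref{prop:criterion} gives \eqref{eq:main}, and Lemma~\ref{lem:local} shows that the constant is optimal.
\end{proof}

\section{Equality in the model spaces}\label{sec:equality}

By Lemmas~\ref{lem:ground} and~\ref{lem:model}, every $u\in\cD_\kappa(\Sigma)$ and every $A$ satisfy
\begin{equation}\label{eq:exact}
Q_\kappa(u)=n^2\int\Omega_A^2u^2\dd\mu+R_A(u),
\end{equation}
where
$$
R_A(u)=\int\left(\Omega_A^{2n}|\nabla(\Omega_A^{-n}u)|^2
+\left|\tfrac12H-n\nabla^\perp\phi_A\right|^2u^2\right)d\mu .
$$
We may now use Lemma~\ref{lem:average} with $U=\Sigma$ and $\Lambda=S_n$. Together with Lemma~\ref{lem:center}, it gives the following estimate, in which the exponent is not claimed to be optimal.

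\begin{corollary}\label{cor:remainder}
Let $u\in\cD_\kappa(\Sigma)$ have $\|u\|_q=1$ and $Q_\kappa(u)\le S_n+1$. There is $A$ such that
$$
R_A(u)\le C_n\bigl(Q_\kappa(u)-S_n\bigr)^{1/2},
$$
where $C_n$ depends only on $n$.
\end{corollary}

The normal term in $R_A$ has a geometric meaning. By \eqref{eq:H},
$$
T^M-J\nabla^M\phi_A=(T-J\nabla\phi_A)+\frac1nJ\left(\tfrac12H-n\nabla^\perp\phi_A\right).
$$
The first summand is tangent to $\Sigma$, and the second is horizontal and orthogonal to $\cH$. Thus \eqref{eq:hopf} shows that
\begin{equation}\label{eq:tangent}
H=2n\nabla^\perp\phi_A
\quad\Longleftrightarrow\quad
iF_A\ \text{is tangent to the immersion }F_A\circ\iota .
\end{equation}
In that case the Hopf field $iF_A$ is the Reeb field of $F_A\circ\iota$.

For closed $\Sigma$, the next lemma is the familiar volume bound for minimal submanifolds of a sphere; see \cite{CLY84}. We need it when only horizontal cutoffs are available.

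\begin{lemma}\label{lem:volume}
Let $F:\Sigma^{2n+1}\to\Sp^{2N+1}$ be a CR immersion with $TF=iF$ and $0<\mu(\Sigma)<\infty$. Suppose there are $\chi_k\in C_c^\infty(\Sigma)$ with $\|\chi_k-1\|_2+\|\nabla\chi_k\|_2\to0$. Then $\mu(\Sigma)\ge|\Sp^{2n+1}|$. If equality holds, $F$ embeds $\Sigma$ onto the complement of a set of capacity zero in the unit sphere of a complex subspace of dimension $n+1$.
\end{lemma}
\begin{proof}
Here $H=0$, so \eqref{eq:LCR} and \eqref{eq:chain} give $\Delta F=-2nF$. Put $m=2n+1$ and $L=\Delta+T^2$; then $LF=-mF$. Also, $\mu$ is the Riemannian measure induced by $F$.

Let $f$ be a smooth function on the sphere. Then $\nabla f$, $\Delta f$ and $Tf$ are bounded on $\Sigma$. By \eqref{eq:chain},
$$
\int\chi_k\Delta f\dd\mu=-\int g(\nabla\chi_k,\nabla f)\dd\mu,\qquad
2n\int\chi_k\,Tf\dd\mu=-\int g(\nabla\chi_k,J\nabla f)\dd\mu .
$$
Hence $\int\Delta f\dd\mu=\int Tf\dd\mu=0$. Since $Tf$ is again the restriction of a smooth function on the sphere, $\int Lf\dd\mu=0$.

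Fix $p\in F(\Sigma)$ and put $y=1+\Re(F\cdot\bar p)=2-\frac12|F-p|^2$. Let $e(x)$ be the squared distance from $p$ to the complex subspace $V_x=\C F(x)\oplus dF(\cH_x)$. Then
$$
Ly=-m(y-1),\qquad |\nabla y|^2+(Ty)^2=y(2-y)-e .
$$
Integration of $L(y^j)$ shows that the moments $I_j=\int y^j\dd\mu$ satisfy $I_1=I_0$ and
\begin{equation}\label{eq:moments}
(j-1+m)I_j=(2j-2+m)I_{j-1}-(j-1)\int y^{j-2}e\dd\mu,\qquad j\ge2 .
\end{equation}
The moments $I_j^0$ of a great $m$-sphere through $p$ satisfy the same recursion with $e=0$. So $I_j/I_j^0$ is nonincreasing in $j$.

In normal coordinates $s$ at a preimage of $p$ we have $y/2=1-|s|^2/4+o(|s|^2)$. Rescaling by $\sqrt j$ and using Fatou's lemma, we find
$$
\liminf_j\,j^{m/2}2^{-j}I_j\ge(4\pi)^{m/2}\,\#F^{-1}(p),
$$
whereas $j^{m/2}2^{-j}I_j^0\to(4\pi)^{m/2}$. Therefore
$$
\frac{\mu(\Sigma)}{|\Sp^m|}=\frac{I_1}{I_1^0}\ge\frac{I_2}{I_2^0}\ge\#F^{-1}(p)\ge1 .
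$$

Suppose equality holds. Then $F$ is injective, and \eqref{eq:moments} with $j=2$ gives $e\equiv0$ for every $p\in F(\Sigma)$. So $F(\Sigma)\subset V_x$ for any fixed $x$. The image is open and of full measure in the unit sphere of $V_x$, and the functions $\chi_k$ show that its complement has capacity zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}: equality]
A tilde will refer to the CR immersion $F_A\circ\iota$. Since $\tilde\theta=\Omega_A^2\theta$,
\begin{equation}\label{eq:change}
d\tilde\mu=\Omega_A^{2n+2}d\mu,\qquad
|\tilde\nabla\chi|^2\dd\tilde\mu=\Omega_A^{2n}|\nabla\chi|^2\dd\mu .
\end{equation}

Let $\|u\|_q=1$ and $Q_\kappa(u)=S_n$. Corollary~\ref{cor:remainder} gives $A$ with $R_A(u)=0$. The function $\Omega_A^{-n}u$ is annihilated by horizontal vector fields, and hence by their brackets. It is thus a constant $c_i$ on each component $\Sigma_i$. Consider only components with $c_i\ne0$, and put $a_i=|c_i|^q\tilde\mu(\Sigma_i)$. Then $\sum a_i=1$.

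On such a component \eqref{eq:tangent} applies. If test functions $u_k$ converge to $u$ in $\cD_\kappa(\Sigma)$, then by \eqref{eq:exact} and \eqref{eq:change} the functions $u_k/(c_i\Omega_A^n)$ are cutoffs on $\Sigma_i$ as in Lemma~\ref{lem:volume}. That lemma and \eqref{eq:exact} give
$$
S_n=n^2\sum_ic_i^2\tilde\mu(\Sigma_i)
=n^2\sum_ia_i^{2/q}\tilde\mu(\Sigma_i)^{1/(n+1)}\ge S_n\sum_ia_i^{2/q}.
$$
As $2/q<1$, there is exactly one such component $\Sigma_1$, and $\tilde\mu(\Sigma_1)=|\Sp^{2n+1}|$. Let $V_0\subset A^\perp$ be the subspace given by Lemma~\ref{lem:volume}. Since $Z=\ell(F_A-A)$, statements (i) and (ii) hold with $V=V_0\oplus\C A$.

Conversely, assume (i) and let $A\in V$. Then $F_A$ maps $\iota(\Sigma_1)$ onto an open subset of the unit sphere of $V\cap A^\perp$, so the normal term in $R_A$ vanishes on $\Sigma_1$ by \eqref{eq:tangent}. For $\chi\in C_c^\infty(\Sigma_1)$, this gives
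$$
Q_\kappa(\Omega_A^n\chi)=\int\bigl(|\tilde\nabla\chi|^2+n^2\chi^2\bigr)d\tilde\mu .
$$
The capacity condition lets $\chi$ tend to $1$. Hence the function $u$ equal to $\Omega_A^n$ on $\Sigma_1$, and to zero elsewhere, lies in $\cD_\kappa(\Sigma)$. It has $Q_\kappa(u)=n^2|\Sp^{2n+1}|$ and $\|u\|_q^q=|\Sp^{2n+1}|$, and so gives equality.
\end{proof}

\section{General ambient manifolds}\label{sec:general}

We shall show that every point of $M$ has an admissible neighborhood. On $\Hb^N$ let $\delta_s(z,t)=(sz,s^2t)$ and $\rho=|w|^{1/2}$, with $w$ as in \eqref{eq:heis}. Put
$$
\ell_\lambda=w+\frac{\lambda^2}2,\qquad
\phi_\lambda=-\log|\ell_\lambda|,\qquad
\Omega_\lambda=\frac\lambda{|\ell_\lambda|},\qquad
F_\lambda=\frac{(\lambda z,\ w-\lambda^2/2)}{\ell_\lambda}.
$$
These are smooth functions of $(z,t,\lambda)\ne0$, and
\begin{equation}\label{eq:scaling}
\phi_\lambda\circ\delta_s=\phi_{\lambda/s}-2\log s,\qquad
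\Omega_\lambda\circ\delta_s=s^{-1}\Omega_{\lambda/s},\qquad
F_\lambda\circ\delta_s=F_{\lambda/s}.
\end{equation}
For $\lambda=1$ they are the triple \eqref{eq:modeltriple} with $\ell=Z_0$. By scaling, they satisfy \eqref{eq:triple} on $\Hb^N$ with $\kappa=0$, and with equality, for every $\lambda>0$. The map $F_1$ is a diffeomorphism onto $\Sp^{2N+1}\setminus\{e_*\}$, where $e_*=(0,1)$, and $F_0=e_*$ away from the origin.

We use the pseudohermitian normal coordinates of Jerison and Lee \cite[Section~2]{JL89}, with constant factors adjusted to our normalization. Given $p\in M$ and a unitary frame at $p$, they construct coordinates $\Psi_p=(z,t)$ with $\Psi_p(p)=0$. They also construct a unitary coframe $\theta^1,\ldots,\theta^N$ of type $(1,0)$ that annihilates $T^M$. Give $z,dz$ and their conjugates weight one, and $t,dt$ weight two. Then the Taylor expansions at $p$ have the form
\begin{equation}\label{eq:normal}
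\Theta=\Theta_0+(\text{terms of weight}\ge4),\qquad
\theta^j=dz_j+(\text{terms of weight}\ge3).
\end{equation}
The coordinates and the coframe are obtained by solving ordinary differential equations, so they depend smoothly on $p$ and on the frame.

Fix $p_0\in M$ and a smooth unitary frame near it. Choose $r_0>0$ and a small neighborhood $O_0$ of $p_0$ such that, for $p$ in its closure, the chart $\Psi_p$ covers $\{\rho\le2r_0\}$ and maps $O_0$ into $\{\rho\le r_0\}$.

\begin{lemma}\label{lem:errors}
There is $C>0$ such that, for all $p\in O_0$ and $0<\lambda\le r_0$,
$$
\Bigl(\phi_\lambda,\ \sqrt{\Omega_\lambda^2+C},\ F_\lambda\Bigr)\circ\Psi_p
$$
is a comparison triple with constant $2C$ on $O_0$.
\end{lemma}
\begin{proof}
Work in the chart $\Psi_p$. It suffices to prove that, at each $x\in O_0$ and for each horizontal unit vector $X$ of $M$,
\begin{equation}\label{eq:errors}
\bigl|\cL\phi_\lambda(X)+|\nabla^M\phi_\lambda|^2+\Omega_\lambda^2\bigr|\le C,\qquad
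\bigl||dF_\lambda(X)|^2-\Omega_\lambda^2\bigr|\le C .
\end{equation}
Let $s=\max\{\rho(x),\lambda\}$, and consider the rescaled structure with coframe $s^{-2}\delta_s^*\Theta$, $s^{-1}\delta_s^*\theta^j$. By \eqref{eq:normal} and Taylor's theorem, this coframe differs from $(\Theta_0,dz_j)$ by $O(s^2)$ in $C^1(\{\rho\le2\})$, uniformly in $p$.

By \eqref{eq:scaling}, each expression in \eqref{eq:errors} is $s^{-2}$ times the corresponding expression for the rescaled structure, at the point $\delta_{1/s}x$ and the parameter $\lambda/s$. This pair stays in the compact set $\{\max(\rho,\lambda)=1\}$, on which $\phi_\lambda$ and $F_\lambda$ have bounded derivatives. The rescaled expressions are smooth functions of those derivatives up to order two, of the first jet of the coframe, and of the components $\theta^j(X)$. They vanish for the Heisenberg coframe. So they are $O(s^2)$, and \eqref{eq:errors} follows.
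\end{proof}

There is no longer a group of automorphisms, and we center by a degree argument.

\begin{lemma}\label{lem:degree}
There is a neighborhood $O\subset O_0$ of $p_0$ such that, for every probability measure $\pi$ on $O$ without atoms, some $p\in O_0$ and $0<\lambda\le r_0$ satisfy $\int F_\lambda\circ\Psi_p\dd\pi=0$.
\end{lemma}
\begin{proof}
Since $\Psi_p(p)=0$, the differential of $p\mapsto\Psi_p(p_0)$ at $p_0$ is $-d\Psi_{p_0}$, which is invertible. Thus, for some $0<r\le r_0$, there is a smooth map $\xi\mapsto p(\xi)\in O_0$ on $\{\rho\le r\}$ with $\Psi_{p(\xi)}(p_0)=\xi$. Let
$$
\mathcal B=\{\rho\le r\}\times[0,r],\qquad
\partial'\mathcal B=\{(\xi,\lambda)\in\mathcal B:\max(\rho(\xi),\lambda)=r\}.
$$
The set $\mathcal B$ is a closed topological ball. Its boundary consists of $\partial'\mathcal B$ and the base $\{\lambda=0\}$. The compact set $\partial'\mathcal B$ avoids the origin, so we can choose $O$ such that
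\begin{equation}\label{eq:close}
\bigl|F_\lambda(\Psi_{p(\xi)}(x))-F_\lambda(\xi)\bigr|\le\tfrac12
\qquad\text{for }x\in O,\ (\xi,\lambda)\in\partial'\mathcal B .
\end{equation}

Given $\pi$, define
$$
G(\xi,\lambda)=\int F_\lambda(\Psi_{p(\xi)}(x))\dd\pi(x)\quad(\lambda>0),\qquad G(\xi,0)=e_* .
$$
As $(\xi',\lambda)\to(\xi,0)$, the integrand tends to $e_*$ at every $x\ne p(\xi)$. Since $\pi$ has no atoms, $G$ is continuous on $\mathcal B$.

Define $G_0:\partial\mathcal B\to\Sp^{2N+1}$ to be $F_\lambda(\xi)$ on $\partial'\mathcal B$ and $e_*$ on the base. The map $(\xi,\lambda)\mapsto\delta_{1/\lambda}\xi$ is a homeomorphism of $\partial\mathcal B\cap\{\lambda>0\}$ onto $\Hb^N$. Hence $G_0$ maps that set homeomorphically onto $\Sp^{2N+1}\setminus\{e_*\}$ and has degree $\pm1$. By \eqref{eq:close}, $|G-G_0|\le1/2$ on $\partial\mathcal B$. So $G$ has a zero in $\mathcal B$, and $\lambda>0$ there.
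\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemmas~\ref{lem:errors} and~\ref{lem:degree}, finitely many open sets $O_j$ cover $K$, where $O_j$ is $\kappa_j$-admissible. Choose $\chi_j\in C_c^\infty(O_j)$ with $\sum\chi_j^2=1$ near $K$. Apply Proposition~\ref{prop:criterion} to each $\chi_ju$, and sum with the help of \eqref{eq:IMS} and $|\nabla\chi_j|\le|\nabla^M\chi_j|$. This gives \eqref{eq:main} with
$$
\kappa=\max_j\kappa_j+\max_K\sum_j|\nabla^M\chi_j|^2,
$$
which is independent of the immersion. The identity map of $M$ has $H=0$, and \eqref{eq:HV} follows.
\end{proof}

\section{The mean curvature coefficient and two consequences}\label{sec:consequences}

Suppose that $V$ has signature $(n+1,1)$ and that the orthogonal projection $P'$ of $P$ onto $V$ satisfies $\ip{P'}{P'}=-R^2<0$. Then $\Sigma=M_\kappa\cap V$ meets every null line of $V$. For $A=P'/R$ we have $\Omega_A=R$ on $\Sigma$. Thus constants are extremal, and \eqref{eq:W}, \eqref{eq:tangent} and \eqref{eq:change} give
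\begin{equation}\label{eq:round}
\frac{|H|^2}{4n^2}+\kappa=R^2,\qquad R^{2n+2}\mu(\Sigma)=|\Sp^{2n+1}| .
\end{equation}

\begin{proposition}\label{prop:coefficient}
Let $N>n$ and $\beta<1/4$. For every $B\in\R$, the inequality
$$
\int_\Sigma\bigl[|\nabla u|^2+(\beta|H|^2+B)u^2\bigr]d\mu\ge S_n\|u\|_q^2
$$
fails on some closed CR submanifold of $M_\kappa$.
\end{proposition}
\begin{proof}
Let $X$ be a horizontal unit vector at $Z\in M_\kappa$, and put $Y=X+sZ$ with $s$ large. Then $\ip YY=1$ and $\ip PY=s$. The vector $P'=P-sY$ is orthogonal to $Y$ and has $R^2=\kappa+s^2$. Take for $V$ any subspace of $Y^\perp$ of dimension $n+2$ that contains $P'$. By \eqref{eq:round}, the inequality for $u=1$ reads $4\beta n^2s^2+B\ge n^2(s^2+\kappa)$. This is false for large $s$.
\end{proof}

\begin{corollary}\label{cor:willmore}
Every CR immersion of a nonempty closed manifold $\Sigma^{2n+1}$ into $M_\kappa$ satisfies
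$$
\int_\Sigma\left(\frac{|H|^2}{4n^2}+\kappa\right)_+^{n+1}d\mu\ge|\Sp^{2n+1}| .
$$
Equality holds exactly when it is a diffeomorphism onto $M_\kappa\cap V$ for a subspace $V$ of signature $(n+1,1)$.
\end{corollary}
\begin{proof}
Take $u=1$ in \eqref{eq:main} and use H\"older's inequality. If equality holds, then $u=1$ is extremal, so $\Sigma$ embeds as an open and closed subset of some $\Sp_V$. Conversely, if $M_\kappa\cap V$ is compact and nonempty, it meets every null line of $V$. Then no nonzero null vector of $V$ is orthogonal to $P'$. Hence $\ip{P'}{P'}<0$, and \eqref{eq:round} gives equality.
\end{proof}

Finally, let $f_1,f_2,\ldots$ be holomorphic on an open set $D\subset\C^n$, and suppose that $\varphi=\sum_k|f_k|^2$ converges locally uniformly. On $D\times\R$ put
$$
L_j=\frac\partial{\partial z_j}+\frac i2\frac{\partial\varphi}{\partial z_j}\frac\partial{\partial t}.
$$
Let $\varphi_{j\bar k}$ be the complex Hessian, which may be singular, and let $C^{j\bar k}$ be the cofactor of its entry $\varphi_{j\bar k}$.

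\begin{corollary}\label{cor:squares}
For real $u\in C_c^\infty(D\times\R)$, with integrals taken in Lebesgue measure,
\begin{equation}\label{eq:squares}
4\int\sum_{j,k}C^{j\bar k}\,L_ju\,\overline{L_ku}
\ge S_n\left(\int|u|^q\det(\varphi_{j\bar k})\right)^{2/q}.
\end{equation}
The constant is optimal unless the determinant vanishes identically.
\end{corollary}
\begin{proof}
For $m\ge1$ put $\varphi_m=m^{-2}|z|^2+\sum_{k\le m}|f_k|^2$. The map
$$
(z,t)\longmapsto\bigl(z/m,\,f_1(z),\ldots,f_m(z),\,t\bigr)
$$
is a CR immersion into $\Hb^{n+m}$ with $\theta=dt+\Im\partial\varphi_m$. Its Reeb field is $\partial_t$, so $H=0$. Its Levi metric is the complex Hessian of $\varphi_m$, and the density of $\mu$ is the determinant of that Hessian. Hence Theorem~\ref{thm:model} is exactly \eqref{eq:squares} for $\varphi_m$. By Cauchy's estimates, $\varphi_m\to\varphi$ locally in $C^2$, and we may pass to the limit. For optimality, use the concentrating functions from the proof of Lemma~\ref{lem:local} at a point where the determinant is positive.
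\end{proof}

\begin{thebibliography}{ChM26}
\bibitem[Au76]{Au76} T. Aubin, \emph{Probl\`emes isop\'erim\'etriques et espaces de Sobolev}, J. Differential Geom. 11 (1976), 573--598.
\bibitem[BL83]{BL83} H. Brezis and E. H. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983), 486--490.
\bibitem[CM26]{CM26} J. S. Case and D. Mengesha, \emph{The sharp $L^2$-Michael--Simon inequality}, arXiv:2610.12309.
\bibitem[ChM26]{ChM26} H. Chen and L. Ma, \emph{Logarithmic Sobolev and exponential inequalities for submanifolds in Cartan--Hadamard manifolds}, arXiv preprint, 2026.
\bibitem[CLY84]{CLY84} S.-Y. Cheng, P. Li and S.-T. Yau, \emph{Heat equations on minimal submanifolds and their applications}, Amer. J. Math. 106 (1984), 1033--1065.
\bibitem[FS74]{FS74} G. B. Folland and E. M. Stein, \emph{Estimates for the $\bar\partial_b$ complex and analysis on the Heisenberg group}, Comm. Pure Appl. Math. 27 (1974), 429--522.
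\bibitem[Fo86]{Fo86} F. Forstneri\v c, \emph{Embedding strictly pseudoconvex domains into balls}, Trans. Amer. Math. Soc. 295 (1986), 347--368.
\bibitem[FL12]{FL12} R. L. Frank and E. H. Lieb, \emph{Sharp constants in several inequalities on the Heisenberg group}, Ann. of Math. 176 (2012), 349--381.
\bibitem[HV95]{HV95} E. Hebey and M. Vaugon, \emph{The best constant problem in the Sobolev embedding theorem for complete Riemannian manifolds}, Duke Math. J. 79 (1995), 235--279.
\bibitem[HV96]{HV96} E. Hebey and M. Vaugon, \emph{Meilleures constantes dans le th\'eor\`eme d'inclusion de Sobolev}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 13 (1996), 57--93.
\bibitem[He70]{He70} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A 270 (1970), 1645--1648.
\bibitem[HS74]{HS74} D. Hoffman and J. Spruck, \emph{Sobolev and isoperimetric inequalities for Riemannian submanifolds}, Comm. Pure Appl. Math. 27 (1974), 715--727.
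\bibitem[JL87]{JL87} D. Jerison and J. M. Lee, \emph{The Yamabe problem on CR manifolds}, J. Differential Geom. 25 (1987), 167--197.
\bibitem[JL88]{JL88} D. Jerison and J. M. Lee, \emph{Extremals for the Sobolev inequality on the Heisenberg group and the CR Yamabe problem}, J. Amer. Math. Soc. 1 (1988), 1--13.
\bibitem[JL89]{JL89} D. Jerison and J. M. Lee, \emph{Intrinsic CR normal coordinates and the CR Yamabe problem}, J. Differential Geom. 29 (1989), 303--343.
\bibitem[LLS18]{LLS18} S.-Y. Li, G. Lin and D. N. Son, \emph{The sharp upper bounds for the first positive eigenvalue of the Kohn--Laplacian on compact strictly pseudoconvex hypersurfaces}, Math. Z. 288 (2018), 949--963.
\bibitem[MS73]{MS73} J. H. Michael and L. M. Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$}, Comm. Pure Appl. Math. 26 (1973), 361--379.
\bibitem[OAI26]{OAI26} OpenAI, \emph{Generalized Cartan--Hadamard isoperimetry and Euclidean equality rigidity}, preprint, 2026, \texttt{github.com/openai/math}.
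\bibitem[So21]{So21} D. N. Son, \emph{Semi-isometric CR immersions of CR manifolds into K\"ahler manifolds and applications}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 22 (2021).
\end{thebibliography}

\end{document}
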